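\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,latexsym}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prb}[thm]{Problem}

\def\zN{{\mathbb N}}
\def\sP{{\sf P}}
\def\sNP{{\sf NP}}
\def\diam{{\sf diam}}
\def\dist{{\sf dist}}
\def\ecc{{\sf ecc}}
\def\Pf{\noindent{\it Proof.\ \ }}
\def\pf{{\hfill $\Box$\bigskip}}

\begin{document}

\title{Pebbling in $k$-Trees}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In graph pebbling, two pebbles are taken from a vertex so that one can be
placed on a neighbor. The pebbling number is the least number of pebbles
that suffices to reach any target from any starting position. It is hard
to compute in general, but a classical formula of Chung gives it for trees.

Alc\'on, Gutierrez, and Hurlbert conjectured that it can be computed in
polynomial time for chordal graphs. Their later work aimed at the most
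tree-like chordal graphs, the $k$-trees, and solved several subclasses.

We settle the complexity of the problem on $k$-trees for every $k\ne 3$.
The pebbling number of every chordal graph of treewidth at most two, and
so of every $2$-tree, can be computed in polynomial time. For each fixed
$k\ge 4$ it is \sNP-hard to compute the pebbling number of a $k$-tree,
even one of logarithmic diameter. We also show that, without chordality,
the problem attains its full complexity at treewidth three, where it is
$\Pi_2^\sP$-complete.
\end{abstract}

%
%
\section{Introduction}\label{Intro}

A {\it configuration} on a connected graph $G=(V,E)$ is a function
$C:V\to\zN=\{0,1,\ldots\}$ that counts the pebbles on each vertex. Its
{\it size} is $|C|=\sum_vC(v)$. A {\it pebbling step} removes two pebbles
from a vertex and puts one on a neighbor. We call $C$ $r$-{\it solvable}
if some sequence of steps puts a pebble on the {\it root} $r$. The least
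$t$ for which all configurations of size $t$ are $r$-solvable is
$\pi(G,r)$, and the {\it pebbling number} is $\pi(G)=\max_r\pi(G,r)$.

Milans and Clark \cite{MilCla} proved that deciding whether $\pi(G)\le t$
is $\Pi_2^\sP$-complete. For trees, on the other hand, Chung \cite{Chung}
found a formula that can be evaluated quickly. Alc\'on, Gutierrez, and
Hurlbert \cite{Split} asked how far this tractability extends to
tree-like graphs. They computed the pebbling numbers of split graphs, and
conjectured that a polynomial algorithm exists for all chordal graphs.

They then turned to $k$-{\it trees}, the graphs built from $K_{k+1}$ by
repeatedly adding a vertex adjacent to a $k$-clique. In \cite{Semi} they
solved $2$-paths and semi-$2$-trees, leaving the class of all $2$-trees
open. Alc\'on and Hurlbert \cite{Powers} solved powers of paths, which
are $k$-trees for arbitrary $k$, and named bounded treewidth as one
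restriction under which the chordal conjecture might hold. For the
simpler task of deciding if one given configuration is solvable, Lewis,
Cusack, and Dion \cite{LeCuDi} have a linear algorithm on outerplanar
graphs.

Here we show that the answer for $k$-trees depends on $k$. The pebbling
number is computable in polynomial time for all chordal graphs of
treewidth at most two (Theorem \ref{two}). It is \sNP-hard to compute for
$k$-trees, for every fixed $k\ge 4$ (Theorem \ref{four}). So, unless
$\sP=\sNP$, no bound on the treewidth larger than three rescues the
chordal conjecture. The case $k=3$ remains open. If chordality is
dropped, then the problem is $\Pi_2^\sP$-complete already at treewidth
three (Theorem \ref{pitwo}).

The main difficulty in Theorem \ref{four} is to control where the pebbles
of a largest unsolvable configuration lie. The reduction of \cite{MilCla}
does this by letting surplus pebbles overflow to the root along separate
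paths. Such paths create long chordless cycles, so they are not available
to us. We replace them by {\it wells}. A well hangs from a single vertex,
and it can hold a great many more pebbles if it is allowed to deliver one
pebble there, but comparatively few more for each later delivery. Trees
cannot behave this way, since by Chung's formula every delivery from a
tree is worth the same amount.

We write $n(G)$ for the number of vertices, $\ecc(r)$ for
$\max_v\dist(v,r)$, and $\lg$ for $\log_2$. The following standard facts
are used freely.
\begin{itemize}
\item
No step increases the {\it weight} $\sum_vC(v)2^{-\dist(v,r)}$, and only
the {\it greedy} steps, those toward $r$, preserve it. On a path with end
$r$, the number of pebbles that can be gathered on $r$ is the integer
part of the weight.
\item
A connected chordal graph has an {\it elimination order} starting at any
given vertex. In such an order the earlier neighbors of each later vertex
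$v$ form a nonempty clique $Q_v$. The treewidth is $\max_v|Q_v|$.
Conversely, a graph with such an order is chordal.
\item
(No-Cycle Lemma \cite{Moews,MilCla}.) The steps of a shortest
$r$-solution form an acyclic digraph in which $r$ makes no step and every
other vertex that receives a pebble makes a step. The steps can be
ordered so that each vertex receives all its pebbles before making any
step.
\end{itemize}

Section \ref{Pricing} develops a general tool, which lets us give
different values to pebbles on different vertices. Section \ref{Two}
contains the algorithm. In Section \ref{Four} we construct wells, and in
Section \ref{PfFour} we use them to prove Theorem \ref{four}. Section
\ref{Beyond} treats graphs that are not chordal, and Section
\ref{Remarks} closes with some consequences and questions.

%
%
\section{The Pricing Lemma}\label{Pricing}

The argument for our first lemma is that of the Wart Removal Lemma of
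\cite{Semi}.

\begin{lem}\label{clique}
{\rm\bf [Clique Lemma]}
Let $U$ be a set of vertices, not containing $r$, whose neighbors outside
$U$ form a clique. Then a shortest sequence of steps that places $t$
pebbles on $r$ has no step that enters $U$ from outside.
\end{lem}

\Pf
In a shortest sequence, every pebble created by a step either is consumed
by a later step or ends on $r$. Suppose that a step enters $U$ from $q$.
Follow the pebble it creates, then the pebble created by the step that
consumes this one, and so on, until one of these pebbles lands on a
vertex $q'\notin U$. This chain has at least two steps. Replace it by one
step from $q$ to $q'$, or by none if $q=q'$. The other steps remain
legal, so we have a shorter sequence.
\pf

In particular, suppose that $U$ hangs from a single vertex $v$. Then all
that matters about the pebbles on $U$ is their {\it yield}, the greatest
number of pebbles that they can move to $v$.

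A {\it price function} on a graph $H$ with root $r$ is a nonzero map
$p:V(H)\to\{0,1,2,4,8,\ldots\}$ with $p(r)=0$. The {\it price} of a
configuration $C$ is $\sum_vp(v)C(v)$, and $\mu(H)$ is the greatest price
of an $r$-unsolvable configuration.

A {\it tail} is a path attached to a graph by one end, its {\it base}.
The other end is its {\it tip}. Let $G_1$ be a graph with some designated
tails. A $k$-{\it padding} of $G_1$ is a graph $G\supseteq G_1$, with at
most $k\,n(G_1)$ new vertices, that has a map $\phi:V(G)\to V(G_1)$ with
the following properties.
\begin{itemize}
\item $\phi$ fixes every vertex of $G_1$.
\item $\phi$ sends adjacent vertices to equal or adjacent vertices of $G_1$.
\item Each new vertex is adjacent to its image, and this image is not a tip.
\end{itemize}

\begin{lem}\label{pad}
If $G_1$ is connected and chordal, with treewidth at most $k$, then a
$k$-padding of $G_1$ that is a $k$-tree can be found in polynomial time.
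\end{lem}

\Pf
Take an elimination order of $G_1$ with the tips last. Begin with a
$(k+1)$-clique consisting of the first vertex and $k$ new vertices mapped
to it.

To insert the next vertex $v$, choose $q\in Q_v$ and a $k$-clique
$R\supseteq Q_v$ of the current $k$-tree. For each of the original
vertices $u$ of $R-Q_v$ in turn, add a new vertex $x$ adjacent to all of
$R$, set $\phi(x)=q$, and replace $u$ by $x$ in $R$. Every neighbor of
$x$ is equal or adjacent to $q$, and hence so is its image. Finally, add
$v$ adjacent to all of $R$. The images of its neighbors lie in $Q_v$.
\pf

Attaching long paths to attract pebbles is an idea from \cite{MilCla}.
The next lemma makes it quantitative, and allows padding.

\begin{lem}\label{price}
{\rm\bf [Pricing Lemma]}
Fix $k\ge 0$. Let $H$ have root $r$ and price function $p$, and put
$e=\ecc(r)$ and $P=\max_vp(v)$. In time polynomial in $n(H)$ and $\lg P$
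one can find integers $K$ and $M$, and a graph $G_1$ obtained from $H$ by
attaching tails of length $O(e+\lg n(H)+\lg P)$, such that every
$k$-padding $G$ of $G_1$ satisfies
$$K+M\mu(H)\ \le\ \pi(G)\ <\ K+M(\mu(H)+1).$$
\end{lem}

\Pf
Choose the least $m\ge e+\lg P+1$ for which $N=(k+1)(2m+1)(n(H)+4)$
satisfies $2^{e+2}N\le 2^m$. Put $M=2^m$ and $L=4m$. At each vertex $v$
of positive price attach a tail of length $\ell_v=m+\lg p(v)$, and at $r$
attach two {\it long} tails of length $L$. Then $n(G)\le N$. Define
$K=2^{2L}+\sum_v(2^{\ell_v}-1)$.

For the lower bound, let $C$ attain $\mu(H)$. Put $2^{\ell_v}(C(v)+1)-1$
pebbles on the tip of the tail at $v$, and $2^{2L}-1$ on the tip of one
long tail. This uses $K+M\mu(H)-1$ pebbles. The tail at $v$ yields
$C(v)$, so only $2^L-1$ pebbles can reach $r$ in $G_1$, and the tip of
the other long tail cannot be reached. It cannot be reached in $G$
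either, because $\phi$ would map a solution in $G$ to one in $G_1$ (omit
the steps whose ends have the same image).

For the upper bound, delete edges from $G$ until it consists of $G_1$
with each new vertex attached to its image as a leaf. This cannot lower
the pebbling number. Regard a leaf attached to a non-base vertex of a
tail as part of that tail, and let $G_0$ be the graph that remains when
the long tails, but not $r$, are removed. All of $G_0$ lies within
distance $2m$ of $r$.

Let $C$ be $x$-unsolvable. If $\dist(x,r)=L$ then $x$ is a tip or a twin
of a tip, and we may assume that it is a tip. Discard at most $N$ pebbles
so that every added leaf holds an even number. No leaf is attached to a
tip, so a tail of length $\ell$ that holds $q$ pebbles now yields at
least $\lfloor q/2^\ell\rfloor$. It suffices to show that the remaining
configuration, again called $C$, has
\begin{equation}\label{goal}
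|C|\le K-1+M\mu(H)+2^{e+1}N,
\end{equation}
because $2^{e+1}N+N<M$.

Suppose first that $\dist(x,r)<L$. Some long tail avoids $x$, and it
holds fewer than $2^{2L-1}$ pebbles. Every other vertex is within
distance $L+2m$ of $x$. Hence $|C|<2^{2L-1}+N2^{L+2m}\le 2^{2L}\le K$.

Now let $x$ be the tip of a long tail, and let $t$ be the number of
pebbles that $G_0$ can gather on $r$. The two long tails form a path of
length $2L$ with leaves attached, so they hold at most $2^{2L}-1-t2^L$
pebbles. If $t\ge 1$ then $G_0$ holds fewer than $(t+N)2^{2m}\le t2^L$
pebbles, and again $|C|<K$.

If $t=0$, let the tail at $v$ hold $q_v$ pebbles and put
$t_v=\lfloor q_v/2^{\ell_v}\rfloor$. The configuration $(t_v)$ on $H$ is
$r$-unsolvable, so $\sum_vq_v\le\sum_v(2^{\ell_v}-1)+M\mu(H)$. Each
vertex not yet counted is within distance $e+1$ of $r$, and holds fewer
than $2^{e+1}$ pebbles. This gives (\ref{goal}).
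\pf

%
%
\section{Treewidth Two}\label{Two}

In this section $G$ is a connected chordal graph of treewidth at most
two, with $n$ vertices and an elimination order starting at the root $r$.
We delete the vertices in reverse order, keeping track of what their
pebbles can do. (Tracking what can be placed on two adjacent vertices is
also the approach of \cite{LeCuDi}.) For this purpose we allow
{\it loose} pebbles on edges. Before the first step, each loose pebble is
put on whichever end of its edge the solver prefers.

\begin{lem}\label{elim}
Let $c\ne r$ be the last vertex, holding $\gamma$ pebbles. For
$a\in Q_c$, let $\varphi_a$ be the number of loose pebbles on $ac$. Let
$\delta_a=1$ if $\gamma$ is odd and $\varphi_a>0$, and $\delta_a=0$
otherwise. Solvability is unchanged if we delete $c$, with all these
pebbles, and add the following.
\begin{enumerate}
\item
If $Q_c=\{a\}$, add $\varphi_a+\lfloor\gamma/2\rfloor$ pebbles to $a$.
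\item
If $Q_c=\{a,b\}$, add $\varphi_a-\delta_a$ pebbles to $a$,
$\varphi_b-\delta_b$ pebbles to $b$, and
$\lfloor\gamma/2\rfloor+\delta_a+\delta_b$ loose pebbles to $ab$.
\end{enumerate}
\end{lem}

\Pf
By the Clique Lemma no step needs to enter $c$. The first case is then
clear. In the second, let the solver put $i$ of the loose pebbles of $ac$
and $j$ of those of $bc$ on $c$. This amounts to adding $\varphi_a-i$
pebbles to $a$, $\varphi_b-j$ to $b$, and
$\lfloor(\gamma+i+j)/2\rfloor$ loose pebbles to $ab$.

If $i\ge 2$, then lowering $i$ by $2$ trades a loose pebble for two
pebbles on $a$, which are at least as useful. The same holds for $j$. If
$i=j=1$, then lowering both trades a loose pebble for one pebble on each
of $a$ and $b$. If $i+j=1$ and $\gamma$ is even, then the pebble put on
$c$ is wasted.

So the only choices needed are $(i,j)=(0,0)$, together with $(1,0)$ when
$\delta_a=1$ and $(0,1)$ when $\delta_b=1$. Each of them places
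$\varphi_a+\varphi_b+\lfloor\gamma/2\rfloor$ pebbles on $\{a,b\}$.
Between them they allow exactly those numbers on $a$ that lie from
$\varphi_a-\delta_a$ to $\varphi_a+\lfloor\gamma/2\rfloor+\delta_b$.
These are the placements allowed by the stated rule.
\pf

Call the latest vertex of $Q_c$ the {\it parent} of $c$, and let $U_c$
consist of $c$ and its descendants. If $u$ is a child of $c$ then
$c\in Q_u\subseteq Q_c\cup\{c\}$. Given a configuration on $U_c$, delete
all of $U_c$ by Lemma \ref{elim}. For $Q_c=\{a,b\}$, the {\it signature}
of the configuration is the triple recording the pebbles that this leaves
on $a$, on $b$, and on $ab$. For $Q_c=\{a\}$ it is a single number.

Just before $c$ is deleted, the pebbles that came from $U_c$ are
described by a vector $(\alpha,\beta,\gamma,\varphi_a,\varphi_b)$, whose
first two entries count those on $a$ and on $b$. This vector is obtained
by adding $C(c)$ and the signatures of the children of $c$ in the
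appropriate coordinates. The signature at $c$ is then
\begin{equation}\label{sig}
\bigl(\alpha+\varphi_a-\delta_a,\ \ \beta+\varphi_b-\delta_b,\ \
\lfloor\gamma/2\rfloor+\delta_a+\delta_b\bigr),
\end{equation}
or $\alpha+\varphi_a+\lfloor\gamma/2\rfloor$ when $Q_c=\{a\}$.

Signatures can be exponentially large, so we cannot tabulate them. We
describe them by linear functions instead.

\begin{thm}\label{two}
The pebbling number of a chordal graph of treewidth at most two can be
computed in polynomial time. In particular this holds for all $2$-trees.
\end{thm}

\Pf
Let $F_c(\sigma)$ be the greatest size of a configuration on $U_c$ with
signature $\sigma$, or $-\infty$ if there is none. A configuration is
$r$-unsolvable exactly when $r$ is empty and the signature at each child
of $r$ is zero. Hence
$$\pi(G,r)=1+\sum_{c\ {\rm child\ of}\ r}F_c(0).$$

A {\it sheet} $(\xi,\lambda,N)$ is the function on $\zN^j$ that takes the
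value $N+\lambda\cdot x$ at $\xi+x$ for $x\in\zN^j$, and $-\infty$
elsewhere. Here each {\it slope} $\lambda_i$ is a power of $2$ or
$-\infty$, and $(-\infty)\cdot 0=0$. We compute, inductively, a list of
sheets whose pointwise maximum is $F_c$. Every sheet in it will have
$\sum_i\xi_i\le 3|U_c|$ and slopes at most $2^{|U_c|}$. Of the sheets with
the same $\xi$ and $\lambda$ we keep only the one with the largest $N$.
So a list in dimension at most five has $O(n^{10})$ members.

Let $\Phi(\alpha,\beta,\gamma,\varphi_a,\varphi_b)$ be the greatest size
of a configuration on $U_c$ with the given vector. The pebbles on $c$
itself are described by the sheet with $\xi=0$, $N=0$, slope $1$ in
coordinate $\gamma$, and slope $-\infty$ in the others. The function
$\Phi$ is the $(\max,+)$-convolution of this sheet with the functions
$F_u$ of the children, each placed in its proper coordinates. Convolution
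distributes over maxima, and the convolution of two sheets is the sheet
$$(\xi+\xi',\ \max(\lambda,\lambda'),\ N+N'),$$
with the maximum taken coordinatewise. Taking in one child at a time, we
obtain a list for $\Phi$.

Now $F_c(\sigma)$ is the maximum of $\Phi$ over the vectors that
(\ref{sig}) sends to $\sigma$. Split each sheet of $\Phi$ into at most
eight parts, according to the parity of $x_\gamma$ and to which of
$x_{\varphi_a}$ and $x_{\varphi_b}$ are zero. A part in which
$x_{\varphi_a}$ is held at zero is given slope $-\infty$ in that
coordinate, and likewise for $\varphi_b$. The least point of each part
exceeds $\xi$ by at most $3$ in total.

On each part $\delta_a$ and $\delta_b$ are constant, and $\gamma$ varies
in steps of $2$. So its image under (\ref{sig}) is a sheet, based at the
image of its least point, with slopes
$$\bigl(\max(\lambda_\alpha,\lambda_{\varphi_a}),\
\max(\lambda_\beta,\lambda_{\varphi_b}),\ 2\lambda_\gamma\bigr).$$
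When $Q_c=\{a\}$ the single slope is
$\max(\lambda_\alpha,\lambda_{\varphi_a},2\lambda_\gamma)$. Passing to
the signature does not increase the sum of the coordinates, so the stated
bounds on $\xi$ and $\lambda$ hold.

All the numbers involved have $O(n)$ bits. Repeating the computation for
every root gives $\pi(G)$.
\pf

%
%
\section{Treewidth Four}\label{Four}

The {\it frame} is the graph on the ten vertices
$o,z,x_1,\ldots,x_4,y_1,\ldots,y_4$ with the following edges. The set
$Y=\{y_1,\ldots,y_4\}$ is a clique, $o$ and $z$ are adjacent to all of
$Y$, and $x_i$ is adjacent to $y_i$ and $z$. The frame is chordal and has
treewidth four. We measure yields at $o$.

\begin{lem}\label{frame}
Let $D$ be a configuration on $\{x_1,\ldots,x_4,z\}$, listed in this
order.
\begin{enumerate}
\item\label{fa} If $D$ has yield $0$ then $|D|\le 8$.
\item\label{fb} If $D$ has yield at most $t$, where $t\ge 1$, then $|D|\le 4t+9$.
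\item\label{fc} The configuration $(3,3,1,1,0)$ has yield $0$, and
$(3,3,3,3,1)$ has yield at most $1$.
\end{enumerate}
\end{lem}

\Pf
Four pebbles on one vertex send a pebble to $o$. Remove as many such
quadruples as possible, say $j$, leaving $D'$ with $|D'|\le 15$. Let $s$
be the number of $x_i$ that still hold a pair, and put $d=D'(z)\le 3$.
Then $|D'|\le 2s+d+4$.

Call these $s$ pairs and $d$ single pebbles {\it tokens}. Any three
tokens that include a pair send a pebble to $o$. Indeed, the pair moves
from $x_i$ to $y_i$, and the other two tokens put two pebbles on $z$, and
so a second pebble on $y_i$.

If $|D'|\ge 9$ then $2s+d\ge 5$, so $s\ge 1$ and $s+d\ge 3$, and $D'$ has
yield at least $1$. This proves part \ref{fa}. If $|D'|\ge 14$ then $s=4$
and $d\ge 2$, so $D'$ has yield at least $2$. Now suppose that
$|D|\ge 4t+10$. Then $j\ge t-1$. If $j=t-1$ then $|D'|\ge 14$, and if
$j=t$ then $|D'|\ge 10$. So the yield always exceeds $t$, which proves
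part \ref{fb}.

For part \ref{fc}, the Clique Lemma lets us assume that no step enters
any $x_i$ or leaves $o$. So each $x_i$ makes at most one step. A pebble
reaching $o$ is made from two pebbles on some $y_i$. At most one of them
came straight from $x_i$, and a pebble that arrived in any other way used
at least two tokens. Hence each pebble reaching $o$ uses at least three
tokens. The two configurations have two and five tokens.
\pf

Thus raising the permitted yield from $0$ to $1$ makes room for five more
pebbles, while later increases make room for at most four on average. We
amplify this gap by recursion.

The {\it well} $J_h$ is a priced graph with a distinguished vertex, its
{\it mouth}. To {\it attach} a well at a vertex is to identify its mouth
with that vertex. The well $J_0$ is a single edge, with the mouth at one
end and price $1$ at the other. The well $J_{h+1}$ is the frame, with
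mouth $o$ and all prices zero, with three copies of $J_h$ attached at
each $x_i$ and one attached at $z$. So $J_h$ is chordal and has treewidth
at most four. It has at most $2\cdot 13^h$ vertices, all within distance
$2h+1$ of the mouth.

Let $f_h(t)$ be the greatest price of a configuration on $J_h$ that has
yield at most $t$ at the mouth.

\begin{lem}\label{well}
For all $h\ge 0$ and $t\ge 1$,
$$f_h(1)=3\cdot 13^h,\qquad f_h(0)=f_h(1)-2\cdot 5^h,\qquad
f_h(t)\le f_h(1)+2\cdot 4^h(t-1).$$
\end{lem}

\Pf
We have $f_0(t)=2t+1$. Assume the claims for $h$, and write $A=f_h(1)$,
$\Delta=2\cdot 5^h$, and $\varepsilon=2\cdot 4^h$. Since
$\varepsilon\le\Delta$, both of the bounds
$$f_h(t)\le A+\varepsilon(t-1)\qquad{\rm and}\qquad f_h(t)\le A+\Delta(t-1)$$
hold for every $t\ge 0$.

Take a configuration on $J_{h+1}$, and let $N$ be the total yield of its
thirteen copies of $J_h$. Its price is at most $13A+\varepsilon(N-13)$,
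and also at most $13A+\Delta(N-13)$. If its yield is $0$ then $N\le 8$ by
Lemma \ref{frame}, so its price is at most $13A-5\Delta$. If its yield is
at most $t\ge 1$ then $N\le 4t+9$, so its price is at most
$13A+4\varepsilon(t-1)$.

To attain the bounds for yields $1$ and $0$, use Lemma
\ref{frame}(\ref{fc}). For the first, fill all thirteen copies to price
$f_h(1)$. For the second, fill the appropriate eight copies to price
$f_h(1)$ and the other five to price $f_h(0)$.
\pf

Wells let us prescribe a configuration. Let $H$ be a graph with root $r$,
let $B$ be an $r$-unsolvable configuration, and let $S\subseteq V(H)-\{r\}$
be a nonempty set of {\it switches}. For $I\subseteq S$, let $B+I$ be $B$
with one more pebble on each vertex of $I$. Define $\sigma(H)$ to be the
greatest size of a set $I\subseteq S$ for which $B+I$ is $r$-unsolvable.

\begin{lem}\label{switch}
Put $e=\ecc(r)$. In time polynomial in $n(H)$, $|B|$, and $2^e$, one can
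find integers $\mu_0$ and $\Delta$, and a priced graph $H^+$, such that
$$\mu_0+\Delta\sigma(H)\ \le\ \mu(H^+)\ <\ \mu_0+\Delta(\sigma(H)+1).$$
The graph $H^+$ is obtained from $H$ by attaching copies of $J_h$, where
$h=O(e+\lg(|B|+|S|))$, and its prices are at most $2|S|$.
\end{lem}

\Pf
Let $\Omega$ be the least power of $2$ greater than $|S|$, and let $h$ be
least with $(5/4)^h\ge\Omega(|B|+|S|)2^e$. At each vertex $v$ attach
$B(v)$ {\it dear} copies of $J_h$, in which the prices are multiplied by
$\Omega$. At each switch attach one ordinary copy. The vertices of $H$
have price zero. Put $\Delta=2\cdot 5^h$ and
$\mu_0=\Omega|B|f_h(1)+|S|f_h(0)$.

Suppose that $B+I$ is unsolvable. Fill the dear wells and the ordinary
wells at $I$ optimally for yield at most $1$, and the other wells
optimally for yield $0$. The result is unsolvable by the Clique Lemma,
and has price $\mu_0+\Delta|I|$.

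Conversely, in an unsolvable configuration each well has yield $t<2^e$.
Before any multiplication by $\Omega$, its price is less than
$f_h(\min(t,1))+2\cdot 4^h2^e$. By the choice of $h$, the second terms
contribute at most $\Delta$ in all. If some dear well has yield $0$, then
the total price is less than
$\mu_0-\Omega\Delta+|S|\Delta+\Delta\le\mu_0$. Otherwise let $I$ be the
set of switches whose ordinary wells have positive yield. Then $B+I$ is
unsolvable, and the total price is less than $\mu_0+\Delta|I|+\Delta$.
\pf

\begin{thm}\label{four}
For every fixed $k\ge 4$ it is \sNP-hard to decide, given a $k$-tree $G$
and an integer $t$, whether $\pi(G)>t$. This remains true when
$\diam(G)=O(\lg n(G))$.
\end{thm}

%
%
\section{Proof of Theorem \ref{four}}\label{PfFour}

We reduce from the independent set problem \cite{Karp}. Let $\Gamma$ be a
graph on $\{1,\ldots,n\}$. We construct a chordal graph $H$ of treewidth
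four, with a configuration $B$ and one switch for each vertex of
$\Gamma$, such that $B+I$ is unsolvable exactly when $I$ is independent.
Only a bounded number of vertices will separate one part of $H$ from the
rest, so the edges of $\Gamma$ must be encoded in the numbers of pebbles
that cross these separators.

\subsection{The numbers}

Call the vertices and edges of $\Gamma$ {\it items}, and give them the
sizes
$$g_v=7n^3+2nv^2+v,\qquad g_{uv}=T-g_u-g_v,\qquad{\rm where}\quad
T=1+2\sum_vg_v.$$
(The $g_v$ form a Sidon set, in the manner of Erd\H os and Tur\'an
\cite{ErdTur}.)

\begin{lem}\label{sidon}
A set of items has total size $T$ if and only if it consists of an edge
and its two ends.
\end{lem}

\Pf
Each edge has size more than $T/2$, and all the vertices together have
size less than $T/2$. So a set of total size $T$ contains exactly one
edge $uv$, and its vertices have total size $g_u+g_v$. Since
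$7n^3<g_w\le 10n^3$ for all $w$, it has exactly two vertices. Since
$u+v<2n$, the number $g_u+g_v$ determines $u+v$ and $u^2+v^2$, and hence
$\{u,v\}$. The converse is immediate.
\pf

Let $\Sigma$ be the total size of all items, let $N$ be their number, and
choose the least $L$ with $2^L\ge 2\Sigma+T$. Then $2^L$ is bounded by a
polynomial in $n$.

\subsection{The graph}

{\it The ladder.}
For $0\le j\le L$ take a triangle $Z_j=\{v_{j,1},v_{j,2},v_{j,3}\}$. We
say that $v_{j,i}$ is in {\it lane} $i$. For $j\ge 1$, join $v_{j,i}$ to
$v_{j-1,i'}$ whenever $i'\le i$. Add a path $w,w',r$, and join $w$ to all
of $Z_0$. Thus $Z_j$ is at distance $j+3$ from $r$. Write $a,b,c$ for the
vertices of $Z_L$ in lanes $1,2,3$.

The configuration $B$ has one pebble on $w$ and one on each vertex of
$Z_0$. On $(a,b,c)$ it has the nonnegative vector
$$X_0=(2^L,2^L,2^L)-(\Sigma,2\Sigma,N)-T(1,-2,1).$$

\medskip\noindent{\it The rings.}
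For each item, of size $g$, take a cycle $u_0,u_1,\ldots,u_{6g+1}$,
called its {\it ring}. Join the ring to $Z_L$ as follows.
\begin{itemize}
\item Every $u_j$ is adjacent to $a$.
\item The {\it poles} $u_0$ and $u_{4g+1}$ are also adjacent to $b$ and $c$.
\item For $1\le j\le 4g$, the vertex $u_j$ is adjacent to $b$ when $j$ is even.
\item For $4g+2\le j\le 6g+1$, the vertex $u_j$ is adjacent to $c$ when $j$ is odd.
\end{itemize}
Next, triangulate the ring by clipping off its vertices one at a time,
each time joining the two current neighbors of the clipped vertex. Clip
first the vertices whose only neighbor in $Z_L$ is $a$, and then all the
others except the poles. The poles end up adjacent.

\medskip\noindent{\it The feeders.}
For each edge $u_ju_{j+1}$ of the original cycle (including
$u_{6g+1}u_0$), add a {\it feeder} vertex adjacent to both ends, and let
$B$ have two pebbles on it. There is one exception. If the item is a
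vertex of $\Gamma$, then the feeder of $u_0u_1$ consists of two adjacent
vertices $s$ and $s'$. The vertex $s$ is adjacent to $u_0$ and $u_1$, and
$s'$ is adjacent to $u_0$. Here $B$ has two pebbles on $s'$ and none on
$s$, and $s$ is the switch of the item.

This completes $H$ and $B$. To see that $H$ is chordal of treewidth four,
delete its vertices in the following order.
\begin{enumerate}
\item The feeders, with $s'$ before $s$.
\item The ring vertices in the order in which they were clipped, and then
the poles.
\item The triangles $Z_L,\ldots,Z_0$, each in increasing order of lane,
and then $w$ and $w'$.
\end{enumerate}
When a clipped vertex is deleted it has two neighbors in its ring and at
most two in $Z_L$, and the former are adjacent to each other and to the
latter. When a pole is deleted its neighbors are $Z_L$ and possibly the
other pole. When $v_{j,i}$ is deleted, for $j\ge 1$, its neighbors are
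the $v_{j,i'}$ with $i'>i$ and the $v_{j-1,i'}$ with $i'\le i$. In these
and the remaining cases the neighbors form a clique of size at most four.

\subsection{Solvability}

Fix a set $I$ of vertices of $\Gamma$, identified with their switches.
Call an item {\it free} if it is an edge or a member of $I$.

\begin{lem}\label{solve}
The configuration $B+I$ is $r$-solvable if and only if some set of free
items has total size $T$.
\end{lem}

\Pf
By the Clique Lemma we may assume that no step enters a feeder from a
ring, or a ring from the ladder. Each feeder can supply one pebble, and
no more, to an end of its edge. It can choose either end, except that the
special feeder of an item that is not free can supply only $u_0$. (If $s$
holds a pebble then a step from $s'$ to $s$ makes a pair there.)

A ring for an item of size $g$ therefore receives at most $6g+2$ pebbles,
and delivers at most $3g+1$ to $Z_L$. To deliver exactly $3g+1$ it must
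use every feeder, make no step between ring vertices, and give each $u_j$
either zero or two pebbles. The vertices with two pebbles then meet every
edge of the cycle exactly once, so they are the even vertices or the odd
vertices. The odd choice is possible exactly when the item is free.

If each pebble is delivered to the highest lane available to it, then the
even and odd choices put on $(a,b,c)$ the vectors
$$(g,\,2g,\,1)\qquad{\rm and}\qquad(2g,\,0,\,g+1)=(g,\,2g,\,1)+g(1,-2,1).$$
Suppose that all rings deliver in this way, and that the items making the
odd choice have total size $g^*$. Then the pebbles on $Z_L$ form the
vector
\begin{equation}\label{vec}
(2^L,2^L,2^L)+(g^*-T)(1,-2,1).
\end{equation}
If $g^*=T$ then each lane carries one pebble to $Z_0$, making three pairs
there. These bring the number on $w$ to four, and $r$ is solved.

Conversely, suppose that $B+I$ is solvable. Perform first the steps that
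start outside the ladder, and let $X=(X_1,X_2,X_3)$ be the resulting
vector on $Z_L$. Then $X_1+X_2+X_3\le 3\cdot 2^L$, so the weight of the
pebbles on the ladder is at most $\frac14+\frac38+\frac38=1$. Equality
must hold. So every ring delivers in full, all remaining steps are
greedy, and no pebble is left over except the one on $r$.

It follows that exactly three pebbles arrive at $Z_0$. Each vertex of
$Z_0$ starts with one pebble and ends with none, so it receives an odd
number, and hence exactly one.

Give a pebble on $v_{j,i}$ the potential $i2^{-j}$. A greedy step between
triangles preserves the total potential if it stays in its lane, and
lowers it otherwise. The three arrivals at $Z_0$ have potential $6$, so
$X_1+2X_2+3X_3\ge 6\cdot 2^L$. The vector (\ref{vec}) attains this bound
with equality for every $g^*$, and delivering any pebble to a lower lane
would fall short of it. Hence $X$ has the form (\ref{vec}), and every step
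between triangles stays in its lane. This forces $X=(2^L,2^L,2^L)$, that
is, $g^*=T$.
\pf

\subsection{The reduction}

By Lemmas \ref{sidon} and \ref{solve}, $B+I$ is unsolvable if and only if
$I$ is independent in $\Gamma$. In particular $B$ is unsolvable, and
$\sigma(H)$ is the independence number of $\Gamma$.

The numbers $n(H)$, $|B|$, and $2^{\ecc(r)}$ are polynomial in $n$. Apply
Lemma \ref{switch} to obtain $H^+$, the Pricing Lemma to obtain $G_1$,
and Lemma \ref{pad} to obtain a $k$-tree $G$. The last lemma applies
because attaching wells and tails leaves the graph chordal and of
treewidth four. The whole construction takes polynomial time, and
$\diam(G)=O(\lg n)$. Finally, $\Gamma$ has an independent set of size $j$
if and only if
$$\pi(G)\ge K+M(\mu_0+\Delta j).$$
This proves the theorem.
\pf

%
%
\section{Beyond Chordal Graphs}\label{Beyond}

When long chordless cycles are allowed, bounded treewidth does not lower
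the complexity of the problem at all.

\begin{thm}\label{pitwo}
Deciding whether $\pi(G)\le t$ is $\Pi_2^\sP$-complete for graphs that
become forests when two vertices are deleted, and hence for graphs of
treewidth at most three.
\end{thm}

\Pf
Membership is proved in \cite{MilCla}. Eggermont and Woeginger
\cite{EggWoe} (see also \cite{CCLW}) proved that the following problem is
$\Sigma_2^\sP$-complete. Given positive integers $q_1,\ldots,q_n$, $R$,
and $\rho\le n$, is there an integer in $[R,R+2^\rho-1]$ that is not the
sum of a subset of the $q_i$? Put $W=\sum_iq_i$. We may assume that
$R+2^\rho-1\le W$, since otherwise the answer is yes. Choose the least
$L$ with $2^{L-2}>W+3(n+4)+2$, put $N=2^{L-2}-1$, and choose the least
$m$ with $2^m\ge n+4$.

\medskip\noindent{\it The graph $H$.}
There are two {\it hubs} $a$ and $b$, each with $2^L-1$ pebbles. There
are $n+4$ {\it gates}, each with one pebble. All gates are adjacent to a
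vertex $z$ with $2^m-n-4$ pebbles. The root $r$ is joined to $z$ by a
path of length $m$, and to $a$ by a path of length $L$.

A {\it route of cost} $w$, where $1\le w\le N$, is a path of length $L$
from a hub to a gate. It has one pebble at distance $i+2$ from the hub
for each binary digit $2^i$ that occurs in $2^{L-2}-w$. Sending one pebble
along it to the gate takes $4w$ pebbles from the hub, and sending two
takes more than $2^L$. So a hub can pay for routes of total cost at most
$N$.

For $1\le i\le n$, gate $i$ has a route of cost $q_i$ from each hub. The
other four gates have one route each. Two of these come from $a$, with
costs $N-R-2^\rho$ and $2^\rho-\alpha$. Two come from $b$, with costs
$N-W+R-1$ and $2^\rho-\beta$. Here $0\le\alpha,\beta<2^\rho$. Changing
$\alpha$ and $\beta$ affects only the pebbles for the lowest $\rho$
digits on two routes, and we call these pebbles {\it optional}. Denote
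the configuration by $C_{\alpha\beta}$.

We claim that $C_{\alpha\beta}$ is $r$-solvable if and only if some
subset sum of the $q_i$ lies in
\begin{equation}\label{interval}
[\,R+2^\rho-1-\beta,\ R+\alpha\,].
\end{equation}
This condition says precisely that the hubs can pay for one route to
every gate. If they can, then each gate sends a pebble to $z$, and $r$ is
solved.

Conversely, take a shortest solution, ordered as in the No-Cycle Lemma.
Suppose that some step ends at a hub, and consider the first such step.
It arrives along a route that the hub has not entered. Until then each
route has given its gate at most one pebble, so the gates and $z$
together have had fewer than $2^{L-1}$ pebbles. Measured from the hub,
the pebbles that enter this route from its gate have weight less than
$\frac12$, and so do the route's own pebbles. This is a contradiction.

So the hubs receive nothing, and $r$ must be reached from $z$. A gate
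that sends a pebble to $z$ receives none from $z$. It therefore holds at
most three pebbles, sends only one, and needs a delivery along a route.
Since $z$ needs $n+4$ more pebbles, every gate is supplied. This proves
the claim.

Let $C^*$ be the configuration with all optional pebbles present. Give
the optional pebble for digit $2^i$ the price $2^i$, and give every other
pebble not on $a$ the price $2^{\rho+1}$. Let $\nu_0$ be the total price
of the latter. Let $\nu$ be the greatest price of an unsolvable selection
of the pebbles of $C^*$ that includes all those on $a$.

All the optional pebbles together have price less than $2^{\rho+1}$. So
$\nu\ge\nu_0+2^\rho-1$ if and only if some $C_{\alpha\beta}$ with
$\alpha+\beta\ge 2^\rho-1$ is unsolvable. For such $\alpha$ and $\beta$
the interval (\ref{interval}) contains $R+\alpha$, and it contains nothing
else when $\alpha+\beta=2^\rho-1$. Hence $\nu\ge\nu_0+2^\rho-1$ if and
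only if the answer to the given instance is yes.

\medskip\noindent{\it The graph $H^+$.}
We enforce the selection by overflow paths, as in \cite{MilCla}, except
that ours lead to $a$ rather than to the root. Choose the least $\gamma$
with $2^\gamma>|C^*|$. A {\it tank of order} $j$ for a vertex $v$ is a new
vertex $s$, joined to $v$ by a path of length $\gamma$ and to $a$ by a
path of length $\gamma+j$. We call these paths {\it pipes}.

Add a tank of order $1$ for each pebble of $C^*$ off the hubs, and a tank
of order $L$ for $b$. Give each tank the price of one of the pebbles it
stands for. Give $a$ a power of two $\Omega>2^{\gamma+2L}\sum_sp(s)$ as
its price, and give the remaining vertices price zero. We claim that
\begin{equation}\label{tanks}
\mu(H^+)=\Omega(2^L-1)+(2^\gamma-1)\sum_sp(s)+2^\gamma\nu.
\end{equation}

The distance from $a$ to $r$ is still $L$, and in an unsolvable
configuration each tank holds fewer than $2^{\gamma+2L}$ pebbles. So an
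optimal configuration has exactly $2^L-1$ pebbles on $a$. A tank $s$ of
order $j$ then cannot send a pebble to $a$, so it holds
$q_s<2^{\gamma+j}$ pebbles. It can send
$t_s=\lfloor q_s/2^\gamma\rfloor\le 2^j-1$ pebbles to its vertex. The
$t_s$ describe an unsolvable selection, which gives the upper bound in
(\ref{tanks}).

For the lower bound, take an optimal selection $(t_s)$. Put $2^L-1$
pebbles on $a$ and $2^\gamma(t_s+1)-1$ on each tank $s$. Suppose that
there is a solution, and take a shortest one, ordered as before. Consider
the first vertex of $H$, if any, that steps into a pipe. By the No-Cycle
Lemma the steps continue along the pipe to the tank, which takes at least
$2^\gamma$ pebbles from this vertex. But until then each tank has sent at
most $t_s$ pebbles to its vertex and none to $a$, so $H$ has had at most
$|C^*|<2^\gamma$ pebbles. Hence no vertex of $H$ steps into a pipe, and
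the selection is solvable in $H$. This contradiction proves (\ref{tanks}).

Apply the Pricing Lemma to $H^+$ with $k=0$, and let $G=G_1$. There is
then an integer $t$, computable in polynomial time, such that $\pi(G)>t$
if and only if the answer is yes. Finally, $H-\{a,b\}$ is a tree, and
once $a$ and $b$ are deleted the pipes and tails create no cycles.
\pf

%
%
\section{Remarks}\label{Remarks}

Theorems \ref{two} and \ref{four} combine as follows.

\begin{cor}
Assume that $\sP\ne\sNP$, and let $k\ne 3$. Then the pebbling numbers of
$k$-trees can be computed in polynomial time if and only if $k\le 2$.
\end{cor}

The logarithmic bound on the diameter in Theorem \ref{four} cannot be
replaced by a constant unless $\sP=\sNP$. This is a routine consequence
of general results on treewidth.

\begin{thm}
For fixed $k$ and $d$, the pebbling number of a graph of treewidth at
most $k$ and diameter at most $d$ can be computed in polynomial time.
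\end{thm}

\Pf
An unsolvable configuration has fewer than $2^d$ pebbles on each vertex.
A solvable one has a solution in which each vertex makes at most $2^d$
steps. To find it, follow a shortest solution, ordered as in the No-Cycle
Lemma, and if some vertex ever holds $2^d$ pebbles, finish from there
along a shortest path.

A multiset of steps contains a solution whenever its net effect leaves a
nonnegative number of pebbles on every vertex and a positive number on
$r$ \cite{Moews,MilCla}. So configurations and solutions are described by
boundedly many sets of vertices and arcs, and unsolvability is a monadic
second-order property. On graphs of bounded treewidth, a linear function
of the sizes of sets satisfying such a property can be maximized in
polynomial time \cite{ArLaSe}.
\pf

We have not settled the case $k=3$. The signatures of Section \ref{Two}
no longer suffice, because a vertex with three earlier neighbors $a,b,c$
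can offer a choice between one pebble on each of $a$ and $b$ and one
pebble on $c$. In the other direction, our frame needs a clique of size
five, and we know of no wells of treewidth three.

\begin{prb}
Can the pebbling number of a $3$-tree be computed in polynomial time?
\end{prb}

We also made no attempt to optimize the exponent in Theorem \ref{two}.
For semi-$2$-trees the formula of \cite{Semi} can be evaluated in linear
time, which suggests a second question.

\begin{prb}
Can $\pi(G,r)$ be computed for a $2$-tree $G$ with a linear number of
arithmetic operations?
\end{prb}

\end{document}
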